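\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}{{\rm flat}}
\newcommand{\md}{{\rm mod}}
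\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}

\title[Frobenius constants of arbitrary operators]{Gamma functions and Frobenius constants\\ of arbitrary differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $L$ be a differential operator with a regular singularity at $t=0$ and indicial polynomial $I(s)$. The method of Frobenius attaches to it a series $\Phi(s,t)=t^s(1+\cdots)$ with $L\Phi=I(s)t^s$. Golyshev and Zagier \cite{GZ} studied the monodromy of $\Phi$ around a second singular point $c$. Its expansion coefficients $\kappa_{\rho,k}$ at a local exponent $s=\rho$ are known as \emph{Frobenius constants}. Bloch and Vlasenko \cite[Theorem 30]{BV} proved that
\eq{BV}{\frac{I(s)}{R(e^{-2\pi is})}\,\Gamma_{\xi_0}(s)=\sum_k\kappa_{\rho,k}(s-\rho)^k,}
where the \emph{gamma function} $\Gamma_{\xi_0}$ is a Mellin integral of solutions of the adjoint operator $L^\vee$ over a cycle, and $R$ is a polynomial determined by monodromy. They assume that all singularities of $L$ are regular, that $c\ne\infty$, that the local monodromy $\sigma_c$ satisfies ${\rm rank}(\sigma_c-1)=1$, that the $\sigma_c$-invariant solutions of $L^\vee$ are holomorphic at $c$, and that none of $\rho+1,\rho+2,\dots$ is a local exponent. They expect their theory to extend to irregular equations. Later work of Kerr \cite{K} and of Roy and Vlasenko \cite{RV} makes \eqref{BV} more explicit for classes of Picard--Fuchs operators, still with ${\rm rank}(\sigma_c-1)=1$.

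Here we remove all of these hypotheses and prove a converse. Let $L=\sum_{j=0}^at^jp_j(t\frac d{dt})$, $p_0p_a\ne0$, be arbitrary, so that $\Phi$ may even diverge. We attach Frobenius constants to every kind of singular behaviour of $\Phi$: its divergence at $0$, its singularities at finite points, and its growth at $\infty$. By our main result (Theorem~\ref{main}), their generating series form a free module of rank exactly $a$ over $\C[e^{\pm2\pi is}]$. This module has a basis whose members satisfy formulas of the shape \eqref{BV} at every $\rho\in\C$. The gamma functions in these formulas form a basis of all gamma functions, and the denominators are the invariant factors of an explicit monodromy operator. The same holds semi-locally, for any simply connected domain in $\C$ containing $0$. Conversely, a solution of $\sum p_j(s)f(s+j)=0$ is a generating series of Frobenius constants divided by $I(s)$ \emph{if and only if} it is holomorphic in a right half-plane and grows at most exponentially in vertical strips. We also show that for geometric operators the monodromy of $\Phi$ around any finite singular point is given by periods (Corollary~\ref{periods}). In \cite[Corollary 31]{BV} this was obtained under the hypotheses above and with $2\pi i$ inverted.

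The idea of pairing $\Phi$ with solutions of $L^\vee$ through Lagrange's identity is taken from \cite{BV}. We use microsolutions as in \cite{Ma2}, and rapid decay cycles as in \cite{BE}. Solving difference equations by Mellin integrals goes back to Pincherle and Mellin \cite{Me}; see \cite{Du,Im} for the analytic theory and \cite{LS,Fa,GL} for $\mathcal D$-modules. In particular, determinants of Mellin integrals were expressed by gamma products in \cite{LS}, and modules of solutions over $\C[e^{\pm2\pi is}]$ appear in \cite{Sh}. The growth condition is modelled on Wielandt's characterization of $\Gamma(s)$ \cite{Re}, which P\'erez-Marco \cite{PM} extended to the equations $sf(s)=\sum\alpha_jf(s+j)$. What we add is the general notion of Frobenius constant and the exact comparison of the three modules: Frobenius series, gamma functions, and solutions of the difference equation.

Section~\ref{sec:local} establishes local dualities between solutions of $L$ and of $L^\vee$. Gamma functions are defined in Section~\ref{sec:gamma}. In Section~\ref{sec:frob} we define Frobenius constants, state the main theorem and work out examples, among them hypergeometric operators with arbitrary complex parameters. Section~\ref{sec:proof} contains the proof. Section~\ref{sec:periods} treats fields of definition and periods.

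\section{Solutions near singular points}\label{sec:local}

Put $D=t\frac d{dt}$. We fix an operator
\eq{L}{L=\sum_{j=0}^at^jp_j(D)=\sum_{\nu=0}^rq_\nu(t)D^{r-\nu},}
where $p_j,q_\nu$ are complex polynomials and $p_0,p_a,q_0$ are non-zero. Nothing else is assumed. The indicial polynomial is $I=p_0$. The point $0$ is at worst a regular singularity if and only if $q_0(0)\ne0$; for $\infty$ the condition is $\deg q_0=a$.

We regard all functions as functions of $x=\log t$. Thus $D=d/dx$, $t^s=e^{sx}$, and the monodromy around $0$ is $(\sigma_0f)(x)=f(x+2\pi i)$. The singular points in the $x$-plane form the set $\Sigma=\{x: q_0(e^x)=0\}$. The adjoint operator $L^\vee=\sum_\nu(-D)^{r-\nu}q_\nu$ satisfies Lagrange's identity (see \cite[\S4]{BV})
\eq{lag}{D\{\psi,\phi\}=\psi\,L\phi-(L^\vee\psi)\,\phi,\qquad
\{\psi,\phi\}=\sum_{j+k+\nu=r-1}(-D)^j(q_\nu\psi)\,D^k\phi .}
As a bilinear form in the derivatives of order $<r$, the bracket has determinant $\pm q_0^r$. So near a point outside $\Sigma$ it is a perfect pairing $E^\vee\times E\to\C$, where $E$ and $E^\vee$ are the spaces of solutions of $L$ and $L^\vee$.

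A \emph{ray} is a horizontal half-line in the $x$-plane. It leads to $t=0$ or to $t=\infty$, and its \emph{height} is ${\rm Im}\,x$. A function holomorphic in a half-strip around the far part of a ray is \emph{moderate} along the ray if, on some such half-strip, it is $O(e^{N|x|})$ for some real $N$. It is \emph{flat} if this holds for all real $N$. Both properties are preserved by $D$.

Let $\sP$ be the span of the functions $t^\alpha(\log t)^k$ with $\alpha\in\C$, $k\ge0$, and let $\widehat\sP$ be the span of the formal series in $t^\alpha(\log t)^k\,\C[[t]]$. The \emph{order} of $\hat y\in\widehat\sP$ is the least real part of an exponent of $t$ occurring in it, and is $+\infty$ for $\hat y=0$. We write $y\sim\hat y$ along a ray to $0$ if $\hat y$ is the asymptotic expansion of $y$ in a half-strip around the ray. Let $\widehat E$ and $\widehat E^\vee$ be the kernels of $L$ and $L^\vee$ on $\widehat\sP$.

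We use three classical theorems, for both $L$ and $L^\vee$. For the first two see \cite[Chapter IV and Appendice 1]{Ma2} or \cite[Chapter 5]{Sa}, and for the third see \cite{Ko} or \cite[\S1]{Ma1}.
\begin{itemize}
\item[(A)] (Hukuhara--Turrittin.) Along any ray there is a basis of solutions $\phi_1,\dots,\phi_r$ whose Wronskian matrix $(D^{k-1}\phi_j)$ equals $H\cdot{\rm diag}(e^{Q_j})$, with $H$ and $H^{-1}$ moderate. The $Q_j$ are polynomials without constant term in a root of $1/t$ (of $t$, for a ray to $\infty$), and they do not depend on the height. For a ray to $0$ the entries of $H$ have asymptotic expansions in $\widehat\sP$.
\item[(B)] Along any ray, $L$ is surjective on flat functions and on moderate functions.
\item[(C)] Consider an operator of order $r$ with holomorphic coefficients on a simply connected domain $\Omega\subseteq\C$, written in terms of the usual derivative. If its leading coefficient has $m<\infty$ zeros, counted with multiplicity, then its index $\dim\ker-\dim{\rm coker}$ on $\sO(\Omega)$ is $r-m$.
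\end{itemize}
By (B) and the Borel--Ritt theorem, if $\hat y\in\widehat\sP$ and $L\hat y=h\in\sP$, then along any ray to $0$ there is a solution of $Ly=h$ with $y\sim\hat y$.

A ray is \emph{generic} if the leading term of each non-zero $Q_j$ has non-zero real part on it. This excludes a discrete $2\pi$-periodic set of heights. We write $E_\fl\subseteq E_\md\subseteq E$ for the solutions which are flat, respectively moderate, along a given ray.

\begin{lem}\label{rays}
{\rm(i)} Along a generic ray, the annihilators of $E_\md$ and $E_\fl$ in $E^\vee$ are $E^\vee_\fl$ and $E^\vee_\md$ respectively.

{\rm(ii)} Along a generic ray to $0$, asymptotic expansion gives isomorphisms $E_\md/E_\fl\cong\widehat E$ and $E^\vee_\md/E^\vee_\fl\cong\widehat E^\vee$. The bracket $\widehat E^\vee\times\widehat E\to\C$ is perfect.

{\rm(iii)} A solution which is moderate along all generic rays close to a given ray is moderate along that ray.
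\end{lem}

\begin{proof}
Let $\psi_j$ be the basis of $E^\vee$ dual to the basis $\phi_j$ in (A). Inverting the Wronskian matrix and the matrix of the bracket shows that $e^{Q_j}\psi_j$ is moderate. On a generic ray, either $Q_j=0$ or one of $e^{\pm Q_j}$ is flat. Let $\phi=\sum c_j\phi_j$, so that $c_j=\{\psi_j,\phi\}$. If $\phi$ is moderate (flat), then so is every $c_je^{Q_j}$. Hence $E_\md$ and $E_\fl$ are spanned by the $\phi_j$ for which $e^{Q_j}$ is moderate, respectively flat. The same holds for $E^\vee$, $\psi_j$ and $e^{-Q_j}$. This proves (i).

It also shows that moderate solutions have expansions in $\widehat\sP$. Every element of $\widehat E$ is such an expansion by the remark after (C), so (ii) follows from (i). For (iii), the real part of the leading term of $Q_j$ has only simple zeros as a function of the height. If it is negative on both sides of a ray, it is therefore negative on the ray.
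\end{proof}

Now let $c\in\Sigma$. Take a disc $\Omega$ centred at $c$ containing no other point of $\Sigma$, and a point $b'\in\Omega\setminus\{c\}$. The space of \emph{microsolutions} of $L$ at $c$ is
\[
\mu_c(L)=\{\text{germs $y$ at $b'$ with }Ly\in\sO(\Omega)\}\big/\sO(\Omega).
\]
Such germs continue along all paths in $\Omega\setminus\{c\}$. If $\sigma_c$ denotes continuation around the circle through $b'$, then $\var y=(\sigma_c-1)y$ is a solution of $L$. We write $\oint$ for the integral over this circle, starting at $b'$.

\begin{lem}\label{micro}
We have $\dim\mu_c(L)=\ord_cq_0$, and the formula
\eq{mupair}{\langle\psi,y\rangle=\oint\psi\,Ly\,dx-\{\var\psi,y\}(b')}
defines a perfect pairing $\mu_c(L^\vee)\times\mu_c(L)\to\C$.
\end{lem}

\begin{proof}
The dimension follows from (C) and the exact sequence
\[
0\to\ker(L|\sO(\Omega))\to E\to\mu_c(L)\xrightarrow{L}{\rm coker}(L|\sO(\Omega))\to0,
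\]
and it is the same for $L^\vee$. If $\psi\in\sO(\Omega)$, both terms of \eqref{mupair} vanish. If $y\in\sO(\Omega)$, then $\oint(L^\vee\psi)y\,dx=0$ and the two terms cancel by \eqref{lag}. So the pairing is well defined.

Suppose $\langle\psi,y\rangle=0$ for all $y$. Taking $y\in E$ gives $\var\psi=0$, so $\psi$ has a Laurent expansion at $c$. Every $h\in\sO(\Omega)$ is of the form $Ly$, so $\oint\psi h\,dx=0$ for all such $h$. Therefore $\psi\in\sO(\Omega)$.
\end{proof}

\section{Cycles and gamma functions}\label{sec:gamma}

From now on $B$ is either $\P^1$ or a simply connected domain in $\C$ containing $t=0$. The situation of \cite{BV} is that of a thin neighbourhood of a path from $0$ to one singular point. Let $n(B)$ be the number of zeros of $q_0$ in $B$, counted with multiplicity, where $\infty$ counts as a zero of order $a-\deg q_0$. Thus $n(\P^1)=a$. Put $\widetilde B=\{x:e^x\in B\}$. Fix a disc $B_0\subseteq B$ centred at $0$ such that $\widetilde B_0\cap\Sigma=\emptyset$, and a base point $b\in\widetilde B_0$. The spaces $E$ and $E^\vee$ now consist of germs at $b$, and are continued along paths as needed.

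A \emph{route} $\gamma$ in $B$ starts at $b$, runs in $\widetilde B\setminus\Sigma$, and is of one of the following four kinds. It has a space of coefficients $C_\gamma$ and a boundary map $\partial:C_\gamma\to E^\vee$.
\begin{itemize}
\item A \emph{loop}. Here $C_\gamma=E^\vee$ and $\partial\psi=\gamma\psi-\psi$.
\item A \emph{lasso} around $c\in\Sigma$. It follows a path $\eta$ to a point $b'\in\Omega\subseteq\widetilde B$ as above, goes around the circle and returns. Here $C_\gamma=\mu_c(L^\vee)$ and $\partial\psi=\var\psi$.
\item A \emph{route to $0$}, which ends with a generic ray to $0$. Here $C_\gamma=E^\vee_\md$ and $\partial\psi=-\psi$.
\item A \emph{route to $\infty$}, which ends with a generic ray to $\infty$ and is allowed only for $B=\P^1$. Here $C_\gamma=E^\vee_\fl$ and $\partial\psi=-\psi$.
\end{itemize}
Let $\psi\in C_\gamma$, and let $h\in\sP$ have sufficiently large order. For a lasso we put
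\[
\int_\gamma\psi h\,dx=\oint\psi h\,dx-\int_\eta(\var\psi)\,h\,dx .
\]
For the other routes, $\int_\gamma\psi h\,dx$ is an ordinary convergent integral.

\begin{defn}
A \emph{cycle} in $B$ is a finite family $\xi=(\psi_\gamma)$, $\psi_\gamma\in C_\gamma$, with $\sum\partial\psi_\gamma=0$. We write $\int_\xi h=\sum\int_\gamma\psi_\gamma h\,dx$ and
\[
\Gamma_\xi(s)=\int_\xi t^s=\sum_\gamma\int_\gamma\psi_\gamma\,t^{s-1}dt,\qquad{\rm Re}\,s\gg0 .
\]
If the coefficients on all routes to $0$ are flat, then $\Gamma_\xi$ is entire and is called a \emph{gamma function}. Let $\sM(B)$ be the space of all $\Gamma_\xi$, and $\sG(B)$ the subspace of gamma functions.
\end{defn}

One may also use finite chains of paths, lassos and rays with arbitrary starting points, provided that the boundary terms cancel at every point. Joining each end point to $b$ turns such a chain into a cycle with the same integral, because the contributions of each joining path cancel. In particular, the gamma functions of $L^\vee$ in the sense of \cite{BV} are those of cycles made of loops.

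Put $T=e^{2\pi is}$ and $\Lambda=\C[T^{\pm1}]$. Fix a real $\beta$ such that $p_0p_a$ has no zero with ${\rm Re}\,s\ge\beta$. Let $\sE$ be the $\Lambda$-module of meromorphic solutions of
\eq{rec}{\sum_{j=0}^ap_j(s)f(s+j)=0}
which are holomorphic for ${\rm Re}\,s\ge\beta$ and, in each vertical strip of this half-plane, are $O(e^{A|{\rm Im}\,s|})$ for some $A$.

\begin{prop}\label{diffeq}
Each $\Gamma_\xi$ continues meromorphically to $\C$, and $\sG(B)\subseteq\sM(B)$ are $\Lambda$-submodules of $\sE$.
\end{prop}

\begin{proof}
For ${\rm Re}\,s\gg0$ and every route, \eqref{lag} gives $\int_\gamma\psi\,L(t^s)\,dx=\{\partial\psi,t^s\}(b)$. Summing over a cycle we obtain \eqref{rec}. The growth condition holds far to the right because ${\rm Im}\,x$ is bounded on each route. Equation \eqref{rec} then provides the continuation and extends the bound to ${\rm Re}\,s\ge\beta$. Translating a cycle by $\pm2\pi i$ multiplies $\Gamma_\xi$ by $T^{\pm1}$.
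\end{proof}

\section{Frobenius constants}\label{sec:frob}

Let $\sF=\{\hat y\in\widehat\sP: L\hat y\in\sP\}$. Given $\hat y\in\sF$, put $h=L\hat y$ and choose any germ $y$ at $b$ with $Ly=h$. For each route we define a space $N_\gamma$ and the \emph{singularity} $\sing_\gamma(\hat y,y)\in N_\gamma$.
\begin{itemize}
\item For a loop, $N_\gamma=E$ and the singularity is $\gamma y-y$.
\item For a lasso around $c$, $N_\gamma=\mu_c(L)$ and the singularity is the class of $y$.
\item For a route to $0$, $N_\gamma=E/E_\fl$ and the singularity is the class of $y-y_\gamma$, where $Ly_\gamma=h$ and $y_\gamma\sim\hat y$.
\item For a route to $\infty$, $N_\gamma=E/E_\md$ and the singularity is the class of $y-y_\gamma$, where $Ly_\gamma=h$ and $y_\gamma$ is moderate.
\end{itemize}
The singularity does not depend on $y_\gamma$, and it is linear in the pair $(\hat y,y)$.

\begin{defn}
A \emph{Frobenius functional} in $B$ is a finite family $\ell=(\ell_\gamma)$, $\ell_\gamma\in N_\gamma^*$, such that $\sum\ell_\gamma(\sing_\gamma(0,\phi))=0$ for all $\phi\in E$. Its value on $\hat y\in\sF$ is
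\[
\ell(\hat y)=\sum_\gamma\ell_\gamma(\sing_\gamma(\hat y,y)),
\]
which is independent of the choice of $y$.
\end{defn}

These values are the coordinates of the singularities of one well chosen $y$. Indeed, take finitely many routes $\gamma_j$ to $0$ in $B_0$ such that the map $E\to\bigoplus N_{\gamma_j}$, $\phi\mapsto(\sing_{\gamma_j}(0,\phi))_j$, is injective. They exist by Lemma~\ref{liouville}(i) below, applied to $B_0$ and $\hat y=0$. Choose a left inverse $\pi$ of this map and put
\[
\sS\hat y=y-\pi\bigl((\sing_{\gamma_j}(\hat y,y))_j\bigr).
\]
This germ does not depend on $y$, and it is the sum of $\hat y$ whenever $\hat y$ converges. We call $\sS$ a \emph{summation rule}. If $q_0(0)\ne0$, all elements of $\sF$ converge and $\sS$ is ordinary summation. Every coordinate of $\sing_\gamma(\hat y,\sS\hat y)$, for every route $\gamma$, is given by a Frobenius functional. Conversely, every $\ell(\hat y)$ is a finite sum of such coordinates.

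Define $a_m\in\C(s)$ by $a_0=1$, $a_m=0$ for $m<0$, and $\sum_jp_j(s+m-j)a_{m-j}(s)=0$ for $m\ge1$. The formal series
\[
\Phi(s)=\sum_{m\ge0}a_m(s)t^{s+m}\qquad\text{satisfies}\qquad L\Phi(s)=I(s)t^s .
\]
The denominator of $a_m$ divides $I(s+1)\cdots I(s+m)$, so all poles have order at most $\deg I$. At any $\rho\in\C$ we can therefore expand termwise:
\[
\Phi(s)=\sum_{k\ge-\deg I}\phi_{\rho,k}\,(s-\rho)^k,\qquad\phi_{\rho,k}\in\sF .
\]

\begin{defn}
The \emph{Frobenius constants} of $\ell$ are the numbers $\kappa_{\rho,k}(\ell)=\ell(\phi_{\rho,k})$. The \emph{Frobenius series} of $\ell$ is the function $\kappa_\ell(s)=\ell(\Phi(s))$, defined away from the poles of the $a_m$.
\end{defn}

When $q_0(0)\ne0$ and $\ell$ is a coordinate of the singularity along a loop around $c$, we recover the constants of \cite{GZ,BV}.

Two more objects enter the main theorem. Write $p_0=A_0\prod(s-\rho_j)$ and $p_a=A_a\prod(s-\rho'_j)$, and set
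\[
\Delta(s)=\lambda^s\,\frac{\prod_j\Gamma(s-\rho_j)}{\prod_j\Gamma(s-\rho_j')},\qquad\lambda=(-1)^a\frac{A_0}{A_a},
\]
with any choice of $\log\lambda$. Let $\sP(B)\subset\widehat\sP$ be the span of the series $t^\alpha(\log t)^kg(t)$ with $g\in\sO(B)$, so that $\sP(\P^1)=\sP$. The monodromy $\sigma_0$ acts on the finite-dimensional space
\[
Z(B)=\widehat E\big/\bigl(\widehat E\cap\sP(B)\bigr).
\]

\begin{thm}\label{main}
Let $L$ be any operator \eqref{L}, let $B$ be as in Section~\ref{sec:gamma}, and put $n=n(B)$.
\begin{itemize}
\item[(i)] There is a linear bijection $\xi\mapsto\ell_\xi$ from cycles in $B$ to Frobenius functionals in $B$ such that
\[
\kappa_{\ell_\xi}(s)=I(s)\,\Gamma_\xi(s).
\]
The Laurent coefficients of this function at any $\rho\in\C$ are the $\kappa_{\rho,k}(\ell_\xi)$.
\item[(ii)] $\sM(\P^1)=\sE$, and this $\Lambda$-module is free of rank $a$. Elements $f_1,\dots,f_a$ form a basis if and only if
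\[
\det\bigl(f_j(s+k-1)\bigr)_{j,k=1}^a=C\,T^m\Delta(s)\quad\text{for some }C\in\C^\times,\ m\in\Z .
\]
\item[(iii)] $\sM(B)$ is a direct summand of $\sE$ of rank $n$. If $B$ is a disc $|t|<\varrho$, it consists of those $f\in\sE$ for which $\limsup_{k\to\infty}|f(s+k)|^{1/k}<\varrho$ for all $s$.
\item[(iv)] Let $B\subseteq\C$ and let $\sS$ be a summation rule. Choose one lasso $\gamma$ for each zero of $q_0$ in $B\setminus\{0\}$, in such a way that their images in the $t$-plane, together with $\sigma_0$, generate the fundamental group of $B\setminus\{tq_0(t)=0\}$. Then the coordinates of the vectors $I(s)^{-1}\sing_\gamma(\Phi(s),\sS\Phi(s))$, together with a basis of $\sM(B_0)$, form a basis of $\sM(B)$.
\item[(v)] $\sG(B)$ is the set of entire functions in $\sM(B)$, and $\sM(B)/\sG(B)\cong Z(B)^*$, with $T$ acting as the transpose of $\sigma_0$.
\end{itemize}
Consequently, let $R_1\mid\cdots\mid R_n$ be the invariant factors of $\sigma_0$ on $Z(B)$, padded with $1$'s. There are a basis $\Gamma_1,\dots,\Gamma_n$ of the gamma functions in $B$ and a basis $\kappa_{\ell_1},\dots,\kappa_{\ell_n}$ of the Frobenius series in $B$ such that
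\eq{formula}{\frac{I(s)}{R_j(e^{2\pi is})}\,\Gamma_j(s)=\sum_k\kappa_{\rho,k}(\ell_j)\,(s-\rho)^k\qquad\text{for all }\rho\in\C,\ 1\le j\le n .}
\end{thm}

Thus $\ord_0q_0$ of the $a$ independent Frobenius series come from the divergence of $\Phi$, each finite singular point $c\ne0$ contributes $\ord_cq_0$, and the remaining $a-\deg q_0$ come from the growth at $\infty$. By (ii) they stay independent over the field of all $1$-periodic meromorphic functions. By (v) the denominators in \eqref{formula} cannot be reduced.

The rapid decay cycles of \cite{BE} may also end at finite irregular points. Their Mellin integrals are entire elements of $\sE$, by the proof of Proposition~\ref{diffeq}. By (ii) and (v) they already lie in $\sG(\P^1)$.

\begin{ex}[hypergeometric operators]
Let $L=\prod_{j=1}^r(D+\beta_j-1)-t\prod_{j=1}^r(D+\alpha_j)$ with arbitrary complex $\alpha_j,\beta_j$. Here $a=n(\C)=1$. Continue $\Phi$ along $(0,1)$ with $\log t$ real. By (ii)--(iv), its singularity at $t=1$ is $T^mI(s)\Delta(s)$ times a fixed non-zero microsolution, and
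\[
I(s)\Delta(s)=\prod_{j=1}^r\frac{\Gamma(s+\beta_j)}{\Gamma(s+\alpha_j)} .
\]
The corresponding cycle can be taken inside $|{\rm Im}\,x|<\pi$, so $T^m\Delta(s)=O(e^{\pi|{\rm Im}\,s|})$ on vertical lines far to the right. By Stirling's formula $m=0$. Taking the variation, we find that $(\sigma_1-1)\Phi$ is the displayed product times a solution of $L$ independent of $s$. This is \cite[Proposition 26]{BV} without the assumptions that the parameters are real and the monodromy irreducible. The extension to complex parameters was suggested there; compare the classical connection formulas in \cite{N}.

For $r=\alpha_1=\beta_1=1$ we have $\Phi=t^s/(1-t)$, which has no monodromy at $1$, and the Frobenius series is a residue. So part (ii) would be false if we only recorded monodromy.
\end{ex}

\begin{ex}[irregular singularities]\label{irr}
For $L=1-tD$ the series $\Phi=\sum_m(s)_mt^{s+m}$ diverges. The Frobenius series measure its Stokes phenomenon, and they are generated by $\Delta(s)=1/\Gamma(s)$.

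For $L=D^r-t$, the quantum differential operator of $\P^{r-1}$, they measure the growth of $\Phi$ at $\infty$ and are generated by $\Gamma(1+s)^r$. Here $Z(\P^1)$ is one unipotent Jordan block of size $r$, so the gamma functions are generated by $(e^{2\pi is}-1)^r\Gamma(s)^r$.
\end{ex}

The following corollary extends to all operators the relation in \cite{GZ} between the constants of a quantum differential equation and those of its regularization.

\begin{cor}
Let $L^\flat=\sum_jt^j(D+1)\cdots(D+j)\,p_j(D)$. The Frobenius series of $L$ in $\P^1$ are exactly the products of $\Gamma(1+s)$ with those of $L^\flat$.
\end{cor}

\begin{proof}
Both operators have the same $I$. By Stirling's formula, multiplication by $\Gamma(1+s)$ maps the module $\sE$ of $L^\flat$ onto that of $L$. Apply (i) and (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{key}
For each route there is a perfect pairing $C_\gamma\times N_\gamma\to\C$ such that
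\eq{keyeq}{\langle\psi,\sing_\gamma(\hat y,y)\rangle=\int_\gamma\psi h\,dx-\{\partial\psi,y\}(b),\qquad h=L\hat y,}
whenever the order of $\hat y\in\sF$ exceeds a bound depending only on $\gamma$ and $\psi$.
\end{lem}

\begin{proof}
For a loop put $\langle\psi,\phi\rangle=\{\gamma\psi,\phi\}$. By \eqref{lag}, with all brackets evaluated at $b$,
\[
\int_\gamma\psi h\,dx=\{\gamma\psi,\gamma y\}-\{\psi,y\}=\{\gamma\psi,\gamma y-y\}+\{\partial\psi,y\}.
\]
For a lasso use the pairing \eqref{mupair}, and note that
\[
\{\var\psi,y\}(b')=\{\partial\psi,y\}(b)+\int_\eta(\var\psi)h\,dx .
\]
For a route to $0$ or $\infty$ use the bracket, which is perfect by Lemma~\ref{rays}(i). Along the ray $\{\psi,y_\gamma\}$ tends to $0$: at $\infty$ because $\psi$ is flat and $y_\gamma$ is moderate, and at $0$ because $\psi$ is moderate and $\hat y$ has large order. So $\{\psi,y\}$ tends to the constant $\{\psi,y-y_\gamma\}$, and \eqref{lag} gives $\int_\gamma\psi h\,dx=\{\psi,y-y_\gamma\}-\{\psi,y\}(b)$.
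\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
The pairings identify finite families $\xi=(\psi_\gamma)$ with finite families $\ell=(\ell_\gamma)$. For $\phi\in E$, formula \eqref{keyeq} reads $\langle\psi,\sing_\gamma(0,\phi)\rangle=-\{\partial\psi,\phi\}$. Hence $\ell$ is a Frobenius functional if and only if $\xi$ is a cycle. In that case, summing \eqref{keyeq} gives a bound $N_0$ such that
\eq{sum}{\ell(\hat y)=\int_\xi L\hat y\qquad\text{for all $\hat y\in\sF$ of order }>N_0 .}
In particular $\kappa_\ell(s)=I(s)\Gamma_\xi(s)$ for ${\rm Re}\,s\gg0$.

Note that $\ell$ vanishes on $\sP$, since for $\hat y\in\sP$ the choice $y=\hat y$ has no singularities. For $N\ge1$ let $\Phi^N(s)=\sum_{m\ge N}a_m(s)t^{s+m}$. It differs from $\Phi(s)$ by an element of $\sP$, and
\eq{tail}{L\Phi^N(s)=\sum_{j=0}^{a-1}b_j(s)\,t^{s+N+j},\qquad b_j\in\C(s).}
By \eqref{sum} we get $\kappa_\ell(s)=\sum_jb_j(s)\Gamma_\xi(s+N+j)$ for ${\rm Re}\,s>N_0-N$. So $\kappa_\ell$ is meromorphic, and $\kappa_\ell=I\,\Gamma_\xi$ everywhere.

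Given $\rho$, take $N>N_0-{\rm Re}\,\rho$. The $k$th Laurent coefficient of $\Phi^N$ at $\rho$ has order $>N_0$ and differs from $\phi_{\rho,k}$ by an element of $\sP$. By \eqref{sum}, $\kappa_{\rho,k}(\ell)$ is the integral over $\xi$ of the $k$th Laurent coefficient of \eqref{tail}. Differentiation under the integral sign identifies this with the $k$th Laurent coefficient of $\kappa_\ell$.
\end{proof}

The other parts rest on the fact that a series without singularities extends.

\begin{lem}\label{liouville}
Let $\hat y\in\sF$.

{\rm(i)} If $\sing_\gamma(\hat y,y)=0$ for all routes in $B$, then $\hat y\in\sP(B)$ and $y$ is its sum.

{\rm(ii)} All Frobenius functionals in $B$ vanish on $\hat y$ if and only if $\hat y\in\sP(B)$.
\end{lem}

\begin{proof}
(i) The loops show that $y$ is single-valued on $\widetilde B\setminus\Sigma$, and the lassos that it is holomorphic on $\widetilde B$. It is moderate along all generic rays to $0$, and to $\infty$ if $B=\P^1$. Along a non-generic ray, subtract a moderate solution of $Ly=h$ given by (B) and apply Lemma~\ref{rays}(iii). This shows that $y$ is moderate there too.

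The translates $\sigma_0^ky$, $k\in\Z$, span a finite-dimensional space, because the $\sigma_0^kh$ do and $L$ has finite-dimensional kernel. Let $\mathbf u$ be a row vector formed by a basis of this space, and write $\sigma_0\mathbf u=\mathbf u\,e^{2\pi iA}$ with a constant matrix $A$. Then $\mathbf u=\mathbf g(t)\,t^A$, where $\mathbf g$ is single-valued and holomorphic on $B\setminus\{0,\infty\}$. Being moderate in every direction, $\mathbf g$ has at most a pole at $0$, and at $\infty$ if $B=\P^1$. So $y$ is the sum of an element of $\sP(B)$. This element is $\hat y$, because $y\sim\hat y$ along generic rays.

(ii) If $\hat y\in\sP(B)$, its sum has no singularities in $B$. Conversely, suppose that all Frobenius functionals in $B$ vanish on $\hat y$. For a finite set $\mathcal A$ of routes, linear duality shows that $(\sing_\gamma(\hat y,y))_{\gamma\in\mathcal A}$ lies in the image of $E\to\bigoplus_{\mathcal A}N_\gamma$. So the germs $y$ with no singularity along $\mathcal A$ form a non-empty affine space of dimension at most $r$. Choose $\mathcal A$ for which this dimension is least. Then these germs have no singularity along any route in $B$, and (i) applies.
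\end{proof}

For ${\rm Re}\,s_0\ge\beta$ define
\[
\ev_{s_0}:\sE\to\C^a,\qquad f\mapsto\bigl(f(s_0),\dots,f(s_0+a-1)\bigr).
\]
We identify the dual of $\C^a$ with the space $\C[t]_{<a}$ of polynomials of degree $<a$, and put $L_{s_0}=t^{-s_0}Lt^{s_0}$. Let $\sO_B=\sO(B)$ if $B\subseteq\C$, and $\sO_B=\C[t]$ if $B=\P^1$.

\begin{lem}\label{eval}
The annihilator of $\ev_{s_0}\sM(B)$ is $\C[t]_{<a}\cap L_{s_0}\sO_B$, and $\dim\ev_{s_0}\sM(B)=n(B)$.
\end{lem}

\begin{proof}
We have $L_{s_0}t^k=\sum_jp_j(s_0+k)t^{k+j}$, where the first and last coefficients are non-zero for $k\ge0$. Hence $L_{s_0}$ is bijective on $\C[[t]]$, and
\eq{split}{\C[t]=\C[t]_{<a}\oplus L_{s_0}\C[t].}
For $u=\sum u_jt^j\in\C[t]_{<a}$ put
\[
\hat y_u=t^{s_0}L_{s_0}^{-1}u=\sum_ju_j\frac{\Phi(s_0+j)}{I(s_0+j)} .
\]
By part (i) of the theorem, $\ell_\xi(\hat y_u)=\sum_ju_j\Gamma_\xi(s_0+j)$. By Lemma~\ref{liouville}(ii), $u$ annihilates $\ev_{s_0}\sM(B)$ if and only if $\hat y_u\in\sP(B)$, that is, $L_{s_0}^{-1}u\in\sO_B$.

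For $B=\P^1$ the annihilator is zero by \eqref{split}. Let $B\subseteq\C$. In terms of $d/dt$ the leading coefficient of $L_{s_0}$ is $t^rq_0$. Since $L_{s_0}$ is injective, (C) shows that $L_{s_0}\sO(B)$ has codimension $n(B)$ in $\sO(B)$. It is then closed, by the open mapping theorem. Polynomials are dense in $\sO(B)$ by Runge's theorem, so they map onto the quotient. By \eqref{split} the same is true of $\C[t]_{<a}$, and the annihilator has codimension $n(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
For $f_1,\dots,f_a\in\sE$ put
\[
w(f_1,\dots,f_a)=\det\bigl(f_j(s+k-1)\bigr)\big/\Delta(s).
\]
Under $s\mapsto s+1$, numerator and denominator are both multiplied by $(-1)^ap_0(s)/p_a(s)$. So $w$ is $1$-periodic. It is holomorphic for ${\rm Re}\,s\ge\beta$, and by Stirling's formula it grows at most exponentially in vertical strips. Hence $w\in\Lambda$.

By Lemma~\ref{eval} there are $f_j\in\sM(\P^1)$ with $w=w(f_1,\dots,f_a)\ne0$. Such elements are independent over $\Lambda$, and by Cramer's rule
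\eq{cramer}{w\,\sE\subseteq\Lambda f_1\oplus\cdots\oplus\Lambda f_a .}
As $\Lambda$ is a principal ideal domain, both $\sE$ and $\sM(\P^1)$ are free of rank $a$.

Now let $f_1,\dots,f_a$ be a basis of $\sM(\P^1)$. By Lemma~\ref{eval} the vectors $\ev_{s_0}f_j$ span $\C^a$ for every $s_0$ with ${\rm Re}\,s_0\ge\beta$. So $w$ has no zero in $\C^\times$, which means that it is a unit of $\Lambda$. By \eqref{cramer} we get $\sE=\sM(\P^1)$. Conversely, \eqref{cramer} shows that any $a$ elements for which $w$ is a unit form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)} and {\rm(iv)}]
By (ii), $\ev_{s_0}$ identifies $\sE/(T-e^{2\pi is_0})\sE$ with $\C^a$. Suppose that the image of a submodule of $\sE$ under $\ev_{s_0}$ has the same dimension $n$ for all $s_0$. Then the submodule has rank $n$ and its elementary divisors have no zeros in $\C^\times$, so it is a direct summand. By Lemma~\ref{eval} this applies to $\sM(B)$.

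Let $B$ be the disc $|t|<\varrho$. A cycle in $B$ lies in a smaller disc, so elements of $\sM(B)$ satisfy the bound in (iii). Conversely, if $f\in\sE$ satisfies it, then $\sum g_kt^k\mapsto\sum g_kf(s_0+k)$ is a continuous linear form on $\sO(B)$. It vanishes on $L_{s_0}\sO(B)$ by \eqref{rec}. By Lemma~\ref{eval}, $\ev_{s_0}f\in\ev_{s_0}\sM(B)$. So the class of $f$ in the free module $\sE/\sM(B)$ is divisible by every $T-e^{2\pi is_0}$, and it must be zero.

For (iv), let $\sM'\subseteq\sM(B)$ be generated by the listed functions. There are $n$ of them, by Lemma~\ref{micro} and by (iii) for $B_0$. Suppose that $u\in\C[t]_{<a}$ annihilates $\ev_{s_0}\sM'$. Since $\sM'\supseteq\sM(B_0)$, the series $g=L_{s_0}^{-1}u$ converges in $B_0$, and so $\sS\hat y_u=t^{s_0}g$. The singularities of this function along the chosen lassos vanish. Thus $g$ is fixed by a set of generators of the fundamental group and is holomorphic at the zeros of $q_0$, so $g\in\sO(B)$. By Lemma~\ref{eval}, $\ev_{s_0}\sM'=\ev_{s_0}\sM(B)$. Hence $\sM'$ is also a direct summand of rank $n$. It therefore equals $\sM(B)$, and its $n$ generators form a basis.
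\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(v)} and of \eqref{formula}]
For $f\in\sM(B)$ collect the polar parts in the formal series
\[
\pp(f)=\sum_{s_0}{\rm Res}_{s=s_0}f(s)\,t^{-s}.
\]
Then $f$ is entire if and only if $\pp(f)=0$, and $\pp(Tf)=\sigma_0^{-1}\pp(f)$. The integral of $t^{\alpha+s}dx$ over a ray from $x_0$ to $t=0$ is $-e^{(\alpha+s)x_0}/(\alpha+s)$, and its pole contributes $-t^\alpha$. Differentiating in $\alpha$ gives the same statement for $t^\alpha(\log t)^k$. Let $\hat\psi_\gamma$ be the asymptotic expansion of $\psi_\gamma$. Subtracting longer and longer truncations of it, we obtain
\eq{pp}{\pp(\Gamma_\xi)=-\sum_{\gamma\text{ to }0}\hat\psi_\gamma\in\widehat E^\vee .}

Suppose that $\Gamma_\xi$ is entire. We move all rays to $0$ in $\xi$ onto one generic ray, of height $\theta^*$. Consider a ray of height $\theta_0$ with coefficient $\psi_0\sim\hat\psi$. By compactness there are generic heights $\theta_1,\dots,\theta_m=\theta^*$ and solutions $\psi_j\sim\hat\psi$ of $L^\vee$ on half-strips containing the heights $\theta_{j-1}$ and $\theta_j$. For $j=1,\dots,m$ in turn, split the coefficient at height $\theta_{j-1}$ as $(\psi_{j-1}-\psi_j)+\psi_j$. The first summand is flat. For the second, replace the far part of the ray by a vertical segment followed by a ray of height $\theta_j$. This changes neither the boundary nor, by Cauchy's theorem, the integral. In the end every ray to $0$ has a flat coefficient, except possibly the ray of height $\theta^*$. Its coefficient has expansion $\sum\hat\psi_\gamma$, which is zero by \eqref{pp}, so it is flat as well. Thus $\Gamma_\xi\in\sG(B)$, and $\pp$ embeds $\sM(B)/\sG(B)$ in $\widehat E^\vee$.

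To find the image, let $\hat\phi\in\widehat E$ and compute $\ell_\xi(\hat\phi)$ with the choice $y=0$. Only the routes to $0$ contribute, and
\[
\ell_\xi(\hat\phi)=-\sum_{\gamma\text{ to }0}\{\hat\psi_\gamma,\hat\phi\}=\{\pp(\Gamma_\xi),\hat\phi\}.
\]
By Lemma~\ref{liouville}(ii) the annihilator of the image is $\widehat E\cap\sP(B)$. By Lemma~\ref{rays}(ii) the image is therefore $Z(B)^*$. Since $\sigma_0$ preserves the bracket, $T$ acts as the transpose of $\sigma_0$.

Finally, by the theorem on elementary divisors $\sM(B)$ has a basis $f_1,\dots,f_n$ such that the functions $\Gamma_j=R_j(T)f_j$ form a basis of $\sG(B)$. Applying (i) to $f_j$ gives \eqref{formula}.
\end{proof}

\section{Rational structures and periods}\label{sec:periods}

The theorem of \cite{BV} allows rational coefficients, uses only loops, and keeps track of a field of definition. We now give the corresponding statement for an arbitrary finite singular point.

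Let $L=\sum q_\nu D^{r-\nu}$, where the $q_\nu\in\C(t)$ have no pole at $0$ and $q_0(0)\ne0$. Near $0$ the Frobenius series $\Phi$ converges, locally uniformly in $s$ away from the poles, and it satisfies $L\Phi=I(s)t^s$ and $\sigma_0\Phi=T\Phi$. Let $c\in\C^\times$ be any singular point, regular or not. Let $V$ be a thin neighbourhood of a simple path from $0$ to $c$ through non-singular points, with $0$ and $c$ removed. Its fundamental group is free on $\sigma_0$ and $\sigma_c$. Let $K\subseteq\C$ be a field, let $E^\vee_K$ be a $K$-structure on $E^\vee$ stable under this group, and put $\Lambda_K=K[T^{\pm1}]$. For $\psi\in E^\vee$ set
\[
\kappa_\psi(s)=\{\sigma_c\psi,(\sigma_c-1)\Phi\},
\]
and extend linearly to $E^\vee_K\otimes\Lambda_K$. These functions are the coordinates of $(\sigma_c-1)\Phi$.

\begin{prop}\label{rational}
Let $R_1\mid\cdots\mid R_r\in K[T]$ be the invariant factors of $\sigma_0$ on the space $W=K[\sigma_0^{\pm1}](\sigma_c-1)E_K^\vee$, padded with $1$'s. There are $\Lambda_K$-bases $u_1,\dots,u_r$ of $E^\vee_K\otimes\Lambda_K$ and $\xi_1,\dots,\xi_r$ of $H_1(V,E^\vee_K\otimes t^s)$ such that
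\[
\frac{I(s)}{R_j(e^{-2\pi is})}\,\Gamma_{\xi_j}(s)=\kappa_{u_j}(s),\qquad1\le j\le r .
\]
\end{prop}

\begin{proof}
As the group is free, $H_1$ consists of the chains $\xi=\sigma_0\otimes v+\sigma_c\otimes u$, with $u,v\in E^\vee_K\otimes\Lambda_K$, such that $(T\sigma_0-1)v+(\sigma_c-1)u=0$. By \eqref{lag}, with brackets evaluated at the base point,
\eq{two}{\begin{aligned}
I(s)\int_{\sigma_0}v\,t^{s-1}dt&=\{(T\sigma_0-1)v,\Phi\},\\
I(s)\int_{\sigma_c}u\,t^{s-1}dt&=\kappa_u(s)+\{(\sigma_c-1)u,\Phi\}.
\end{aligned}}
Adding these gives $I\,\Gamma_\xi=\kappa_u$. The map $T\sigma_0-1$ is injective, and its cokernel is $E^\vee_K$ with $T$ acting as $\sigma_0^{-1}$. So $\xi\mapsto u$ identifies $H_1$ with the kernel of the surjection
\[
E^\vee_K\otimes\Lambda_K\to W,\qquad\psi\otimes T^k\mapsto\sigma_0^{-k}(\sigma_c-1)\psi .
\]
Now apply the theorem on elementary divisors.
\end{proof}

Suppose that $\sigma_c-1$ has rank one. Then we can take for $u_1,\dots,u_{r-1}$ a basis of the invariant vectors in $E^\vee_K$, with $R_j=1$, and for $u_r$ any non-invariant vector. If the invariant solutions are holomorphic at $c$, then $\kappa_{u_j}=0$ for $j<r$. The one remaining identity is \eqref{BV}.

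By a \emph{period function} we mean a germ $\psi(t)=\int_{z_t}\omega$. Here $X\to U$ is a smooth projective family over $\overline\Q$, with $U$ Zariski open in $\mathbb G_m$; $\omega$ is a section of $H^w_{dR}(X/U)$; and $z_t$ is a locally constant family of rational homology classes. If $L$ is a Picard--Fuchs operator over $\overline\Q$, then $E^\vee$ is spanned by period functions, by Poincar\'e duality and the semisimplicity of the Gau\ss--Manin connection.

\begin{cor}\label{periods}
Suppose that $q_\nu\in\overline\Q(t)$ and that $\psi\in E^\vee$ is a period function. Then, whatever the monodromy at $c$, all Laurent coefficients of $\kappa_\psi(s)$ at all $\rho\in\Q$ are periods in the sense of \cite{KZ}. No inversion of $2\pi i$ is needed.
\end{cor}

\begin{proof}
Take as base point a small rational $\epsilon>0$, with $\log\epsilon$ real. Another branch of $t^s$ only multiplies $\kappa_\psi$ by a power of $T$, whose Taylor coefficients at $\rho$ are periods. Put $\chi=(\sigma_c-1)\psi$, which is again a period function. For ${\rm Re}\,s\gg0$, \eqref{two} and \eqref{lag} give
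\[
\frac{\kappa_\psi(s)}{I(s)}=\int_{\sigma_c}\psi\,t^{s-1}dt-\int_0^\epsilon\chi\,t^{s-1}dt .
\]
Choose $Q\in\overline\Q[t]$ with $Q(0)\ne0$ such that $LQ$ has polynomial coefficients. Since $(LQ)^\vee=QL^\vee$, the right-hand side is a function $\Gamma_\xi$ for $LQ$. By Proposition~\ref{diffeq} it satisfies a difference equation over $\overline\Q(s)$. As in \cite{BB}, this reduces us to showing that its derivatives at all sufficiently large $\rho\in\Q$ are periods. The integrals $\int_{\sigma_c}\psi\,t^{\rho-1}(\log t)^kdt$ over a compact path are periods by the proof of \cite[Corollary 31]{BV}. It remains to treat the integrals over $(0,\epsilon]$.

Write $\chi=\int_{z_t}\omega$. By Jouanolou's device \cite{J} we may replace $X$ by an affine space bundle over it which is a closed subvariety of $\mathbb A^m\times U$. Then $\omega$ is represented by a polynomial $w$-form with coefficients in $\sO(U)$. Apply Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} over the real algebraic numbers. For $\epsilon$ small enough, it represents the classes $z_t$, $0<t\le\epsilon$, by a semi-algebraic family of compact cycles.

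Semi-algebraic functions have polynomial growth, so $z_t$ lies in a ball of radius $O(t^{-M})$ for some $M$. Its number of isolated intersection points with an affine subspace of complementary dimension is bounded uniformly. By the Cauchy--Crofton formula its volume is $O(t^{-Mw})$. Hence $\int_{z_t}|\omega|=O(t^{-M'})$ for some $M'$. For $\rho>M'$ the integral
\[
\int_0^\epsilon\chi\,t^{\rho-1}(-\log t)^kdt=\int_0^\epsilon\int_{z_t}\int_{[t,1]^k}t^{\rho-1}\,\frac{dv_1}{v_1}\cdots\frac{dv_k}{v_k}\;\omega\;dt
\]
is therefore an absolutely convergent integral of an algebraic form over a semi-algebraic chain, all defined over $\overline\Q$. This is a period.
\end{proof}

We do not treat the arithmetic nature of the constants attached to irregular points. Example~\ref{irr} shows that Euler's constant is among them.

\end{document}
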